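\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A Short Proof of Optimal Non-Boolean Thresholds]{A Short Proof of the Optimal Threshold Bound for Monotone Non-Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon [q]^n\to[q]$ be symmetric and monotone. Lepsveridze and Lin proved that the measures $\mu$ with $\varepsilon\le \PP_{x\sim\mu^{\otimes n}}[f(x)=a]\le 1-\varepsilon$ fill an $O(1/\log n)$ fraction of the probability simplex, as Kalai and Mossel had conjectured. We give a one-page proof whose only input is the BKKKL theorem, as in the Boolean case. The idea is to slice the simplex by parallel lines instead of lines through a vertex. One more page replaces the BKKKL theorem by the subadditivity of entropy and makes the constant explicit.
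\end{abstract}

\maketitle

\section{Introduction}

A monotone Boolean function of $n$ biased bits with a transitive symmetry group has a sharp threshold. By a theorem of Friedgut and Kalai \cite{FK}, its mean climbs from $\varepsilon$ to $1-\varepsilon$ while the bias moves by only $O(1/\log n)$.

Over a larger alphabet the bias becomes a point of a simplex, and the length of the threshold interval becomes the volume of a region. Kalai and Mossel \cite{KM} bounded this volume by $O(\log\log n/\log n)$, and Lepsveridze and Lin \cite{LL} reached the optimal $O(1/\log n)$. Both proofs use refined influence inequalities and must control a loss near the boundary of the simplex. We show that the Boolean argument already gives the optimal bound once one differentiates in the right direction.

\subsection{Notation}

Let $A$ be a finite set with $|A|\ge2$, and let $n\ge 2$. We write $\Delta[A]$ for the simplex of probability measures on $A$, $\gamma$ for the uniform probability measure on $\Delta[A]$, and $\delta_a$ for the point mass at $a$. For $x,y\in A^n$, the relation $x\le_a y$ means that $y_i\in\{x_i,a\}$ for every $i$. Logarithms are natural; the base does not affect Theorem \ref{thm:main}. The next two definitions are those of \cite{KM}.

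\begin{definition}
We call $f\colon A^n\to A$ \emph{monotone} if, for every $a\in A$, the conditions $f(x)=a$ and $x\le_a y$ force $f(y)=a$.
\end{definition}

\begin{definition}
We call a function on $A^n$ \emph{symmetric} if it is invariant under some transitive group of permutations of the $n$ coordinates.
\end{definition}

\subsection{Main Result}

Our contribution is a new proof of the following theorem.

\begin{theorem}[Lepsveridze and Lin \cite{LL}]\label{thm:main}
There is a constant $C=C(|A|)$ such that, for all symmetric monotone $f\colon A^n\to A$, all $a\in A$, and all $0<\varepsilon<1/2$,
\begin{equation*}
\gamma(\{\mu\in\Delta[A]\mid \varepsilon\le \PP_{x\sim\mu^{\otimes n}}[f(x)=a]\le 1-\varepsilon\})
\le \frac{C(\log(1-\varepsilon)-\log\varepsilon)}{\log n}.
\end{equation*}
\end{theorem}

The whole proof is in Sections \ref{sec:reduction}--\ref{sec:volume}, and the two subsections after it are supplements. Section \ref{sec:elementary} removes the appeal to an influence theorem and shows that $C=10(|A|-1)^2$ is admissible; we have not tried to optimize the dependence on $|A|$. Section \ref{sec:tight} checks that the dependence on $n$ and $\varepsilon$ is sharp.

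\section{Previous Sharp Threshold Results}

\subsection{Friedgut and Kalai's Argument for $|A|=2$}

The Boolean proof rests on the following notion of influence.

\begin{definition}
For $g\colon A^n\to\mathbb{R}$, $x\in A^n$, and $1\le k\le n$, define $g_k^x\colon A\to\mathbb{R}$ by
\begin{equation*}
g_k^x(j)=g(x_1,\dots,x_{k-1},j,x_{k+1},\dots,x_n).
\end{equation*}
If $g$ takes values in $\{0,1\}$, the \emph{influence} of coordinate $k$ under $\mu\in\Delta[A]$ is
\begin{equation*}
I_k(g;\mu)=\PP_{x\sim\mu^{\otimes n}}[g_k^x\text{ is not constant}].
\end{equation*}
\end{definition}

\begin{theorem}[Bourgain, Kahn, Kalai, Katznelson, and Linial \cite{BKKKL}]\label{thm:BKKKL}
There is an absolute constant $c>0$ such that, for every $\mu\in\Delta[A]$ and every $g\colon A^n\to\{0,1\}$,
\begin{equation*}
\max_k I_k(g;\mu)\ge c\Var_{\mu^{\otimes n}}(g)\,\frac{\log n}{n}.
\end{equation*}
\end{theorem}

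A symmetric $g$ has $n$ equal influences, and therefore
\begin{equation}\label{eq:total}
\sum_{k=1}^n I_k(g;\mu)\ge c\Var_{\mu^{\otimes n}}(g)\log n.
\end{equation}
When $|A|=2$ and $g$ is monotone, the formula of Margulis \cite{Margulis} and Russo \cite{Russo} identifies the left side with the derivative of the mean of $g$ in the bias. Friedgut and Kalai \cite{FK} integrate the resulting differential inequality.

\subsection{Earlier Arguments for $|A|>2$}

Kalai and Mossel \cite{KM} differentiate along lines through the vertex $\delta_a$. On such a line each letter $j\ne a$ gives up mass at a rate proportional to $\mu(j)$, so rare letters barely contribute to the derivative. Their lower bound on the derivative deteriorates with the smallest atom of $\mu$, and they suggest that a sharper influence inequality is needed to reach $O(1/\log n)$.

Lepsveridze and Lin \cite{LL} use the same lines together with Keller's strengthening of Theorem \ref{thm:BKKKL} to entropy-weighted influences \cite{Keller}. Their bound on each line loses the logarithm of a smallest atom. They then partition the simplex according to which atom this is, and integrate the loss over two-dimensional cross sections.

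\subsection{Rossignol's Result for Ordered Alphabets}

Rossignol \cite[Section 3]{Ros08} treats events that are increasing for a total order on $A$. He notes that the derivative controls the sum of the influences along any curve of measures whose upper tails all grow at a definite rate. The event $\{f=a\}$ need not be increasing for any total order, but Lemma \ref{lem:russo} below is the counterpart of his observation for $\le_a$. On the single line through $\delta_a$ and the uniform measure, a Russo formula of this kind is also used in coding theory; see \cite[Lemma 9]{PSW}.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Reduction to an Indicator}\label{sec:reduction}

Relabel the letters so that $A=[q]=\{0,\dots,q-1\}$ and $a=0$. As in \cite{KM,LL}, we pass to the indicator $g$ of $\{f=0\}$. It is symmetric, and monotonicity of $f$ gives
\begin{equation}\label{eq:mono}
g_k^x(0)-g_k^x(j)\in\{0,1\}\qquad\text{for all }x,\ k,\ j.
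\end{equation}
We must bound the volume of the closed set
\begin{equation*}
\mathscr{D}=\{\mu\in\Delta[q]\mid \varepsilon\le\E_{\mu^{\otimes n}}[g]\le1-\varepsilon\}.
\end{equation*}
The plan is to move mass to $0$ from all other letters \emph{at the same rate}, however rare they are. We will see that $\mathscr{D}$ is thin in this one direction, and then apply Fubini's theorem. Accordingly, for $\mu$ in the face $\Gamma=\{\mu\in\Delta[q]\mid\mu(0)=0\}$, put
\begin{equation*}
v=\sum_{j=1}^{q-1}(\delta_0-\delta_j),\qquad \mu_t=\mu+tv,\qquad G(t)=\E_{\mu_t^{\otimes n}}[g],
\end{equation*}
where $t$ ranges over the interval on which $\mu_t\in\Delta[q]$.

\subsection{Russo--Margulis in a Fixed Direction}

In the direction $v$, the derivative dominates the sum of the influences with no dependence on the atoms.

\begin{lemma}\label{lem:russo}
We have $G'(t)\ge\sum_{k=1}^n I_k(g;\mu_t)$.
\end{lemma}

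\begin{proof}
Differentiating $G(t)=\sum_x g(x)\prod_k\mu_t(x_k)$ one factor at a time gives
\begin{equation}\label{eq:russo}
G'(t)=\sum_{k=1}^n\E_{x\sim\mu_t^{\otimes n}}\Bigg[\sum_{j=1}^{q-1}\big(g_k^x(0)-g_k^x(j)\big)\Bigg].
\end{equation}
By \eqref{eq:mono}, the inner sum is a nonnegative integer, and it vanishes only if $g_k^x$ is constant.
\end{proof}

\subsection{Parallel Segments Are Short}

The next bound is the same for every line.

\begin{proposition}\label{prop:short}
For every $\mu\in\Gamma$, the set $\{t\mid\mu_t\in\mathscr{D}\}$ lies in an interval of length
\begin{equation*}
L=\frac{2(\log(1-\varepsilon)-\log\varepsilon)}{c\log n}.
\end{equation*}
\end{proposition}

\begin{proof}
Lemma \ref{lem:russo} and \eqref{eq:total} give
\begin{equation}\label{eq:ode}
G'\ge c\,G(1-G)\log n.
\end{equation}
Suppose that $s<t$ and $\mu_s,\mu_t\in\mathscr{D}$. Since $G$ is nondecreasing, it stays in $[\varepsilon,1-\varepsilon]$ on $[s,t]$. Hence
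\begin{equation*}
c\,(t-s)\log n\le\int_s^t\frac{G'}{G(1-G)}=\bigg[\log\frac{G}{1-G}\bigg]_s^t\le2\log\frac{1-\varepsilon}{\varepsilon}.\qedhere
\end{equation*}
\end{proof}

\subsection{The Threshold Region Has Small Volume}\label{sec:volume}

It remains to add up the segments.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\nu\in\Delta[q]$ and $t=\nu(0)/(q-1)$, then $\nu-tv\in\Gamma$. So the simplex lies in the prism
\begin{equation*}
\{\mu+tv\mid\mu\in\Gamma,\ 0\le t\le1/(q-1)\}.
\end{equation*}
By Proposition \ref{prop:short} and Fubini's theorem, $\mathscr{D}$ fills at most a fraction $(q-1)L$ of this prism. The prism has the same base and height as the $(q-1)$-dimensional simplex, and thus $q-1$ times its volume. Therefore $\gamma(\mathscr{D})\le(q-1)^2L$, which is the theorem with $C=2(q-1)^2/c$.
\end{proof}

\subsection{Doing Without the BKKKL Theorem}\label{sec:elementary}

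Theorem \ref{thm:BKKKL} was used only to obtain \eqref{eq:ode}. For readers who prefer a proof from first principles, we now derive \eqref{eq:ode} directly, with $c=1/5$. The method is the martingale argument of Rossignol \cite{Ros06} and of Falik and Samorodnitsky \cite{FS}, applied to the quadratic form suggested by \eqref{eq:russo}.

Fix $\nu\in\Delta[q]$, and take all expectations and norms under $\nu^{\otimes n}$. For $u\colon[q]^n\to\mathbb{R}$, let
\begin{equation*}
D_{k,j}u(x)=u_k^x(0)-u_k^x(j),\qquad \mathcal{E}(u)=\sum_{k=1}^n\sum_{j=1}^{q-1}\|D_{k,j}u\|_2^2.
\end{equation*}
For $w\ge0$, let $\Ent(w)=\E[w\log w]-\E[w]\log\E[w]$, where $0\log0=0$. We use the standard subadditivity of entropy \cite[Chapter 4]{BLM}, which states that $\Ent(w)\le\sum_{k}\E_x[\Ent_\nu(w_k^x)]$.

\begin{lemma}\label{lem:lsi}
Every $u\colon[q]^n\to\mathbb{R}$ satisfies $\Ent(u^2)\le4\mathcal{E}(u)$.
\end{lemma}

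\begin{proof}
By subadditivity we may take $n=1$, and we may assume $\E[u^2]>0$. Let $X,Y$ be independent with law $\nu$. The inequalities $\log z\le z-1$ and $(y\pm z)^2\le2y^2+2z^2$ give
\begin{align*}
\Ent(u^2)\le\frac{\Var(u^2)}{\E[u^2]}
&=\frac{\E\big[(u(X)-u(Y))^2(u(X)+u(Y))^2\big]}{2\E[u^2]}\\
&\le2\max_{i\ne j}\,(u(i)-u(j))^2\le4\sum_{j=1}^{q-1}(u(0)-u(j))^2.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:energy}
Every symmetric $g\colon[q]^n\to\{0,1\}$ satisfies $\mathcal{E}(g)\ge\frac15\Var(g)\log n$.
\end{proposition}

\begin{proof}
Assume $V=\Var(g)>0$, and put $R=\mathcal{E}(g)/V$. Let $P_m$ be the operator that averages over the coordinates $m+1,\dots,n$, and let $d_m=P_mg-P_{m-1}g$ for $1\le m\le n$. Then
\begin{equation}\label{eq:three}
\sum_m\|d_m\|_2^2=V,\qquad\sum_m\mathcal{E}(d_m)=\mathcal{E}(g),\qquad\|d_m\|_1\le\frac{\mathcal{E}(g)}{n}.
\end{equation}
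The first identity is the orthogonality of martingale differences. For the second, $D_{k,j}d_m$ equals $0$ if $m<k$, equals $P_kD_{k,j}g$ if $m=k$, and equals $(P_m-P_{m-1})D_{k,j}g$ if $m>k$. For fixed $k$ and $j$, these functions are orthogonal and sum to $D_{k,j}g$. For the third, write $d_m=P_mh$ with $h(x)=g(x)-\E_\nu[g_m^x]$. We have $|h|\le1$, and $h(x)=0$ when $g_m^x$ is constant, so $\|d_m\|_1\le I_m(g;\nu)$. The $n$ influences are equal, and their sum is at most $\mathcal{E}(g)$.

Now apply Lemma \ref{lem:lsi} to each $d_m$. Then apply Jensen's inequality with the probability weights $d_m(x)^2\nu^{\otimes n}(x)/V$ on pairs $(m,x)$, omitting pairs of weight zero. This gives
\begin{equation*}
4R\ge\frac1V\sum_m\Ent(d_m^2)
=-2\sum_m\E\bigg[\frac{d_m^2}{V}\log\frac{\|d_m\|_2}{|d_m|}\bigg]
\ge-2\log\sum_m\frac{\|d_m\|_1\|d_m\|_2}{V}.
\end{equation*}
By \eqref{eq:three}, Cauchy--Schwarz, and $V\le1/4$, the last sum is at most $(R/n)\sqrt{nV}\le R/(2\sqrt n)$. Hence $4R\ge\log n-2\log(R/2)\ge\log n-R$.
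\end{proof}

For $\nu=\mu_t$, \eqref{eq:mono} and \eqref{eq:russo} show that $G'(t)=\mathcal{E}(g)$. Proposition \ref{prop:energy} therefore gives \eqref{eq:ode} with $c=1/5$, and Theorem \ref{thm:main} holds with $C=10(q-1)^2$.

\subsection{Tightness}\label{sec:tight}

Lepsveridze and Lin \cite{LL} construct a function for which Theorem \ref{thm:main} is sharp for all values $a$ at once. For a prescribed $a$, the tribes function of Ben-Or and Linial \cite{BL} is enough. Fix $\varepsilon$ and a letter $b\ne a$, and divide $n=r2^r$ coordinates into $2^r$ blocks of size $r$. Set $f(x)=a$ if some block consists entirely of the letter $a$, and $f(x)=b$ otherwise. This function is symmetric and monotone. If $\mu(a)=\lambda^{1/r}/2$, then
\begin{equation*}
\PP_{x\sim\mu^{\otimes n}}[f(x)=a]=1-(1-\lambda2^{-r})^{2^r},
\end{equation*}
which increases with $\lambda$ and tends to $1-e^{-\lambda}$ as $r\to\infty$. So this probability lies in $[\varepsilon,1-\varepsilon]$ exactly when $\mu(a)$ lies in an interval that shrinks to $1/2$ and has length
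\begin{equation*}
\frac{1+o(1)}{2r}\log\frac{\log\varepsilon}{\log(1-\varepsilon)}\ge\frac{1+o(1)}{2r}\log\frac{1-\varepsilon}{\varepsilon}.
\end{equation*}
The inequality holds because $-\log(1-s)/s$ increases on $(0,1)$. Under $\gamma$, the variable $\mu(a)$ has density $(q-1)(1-p)^{q-2}$, which is continuous and positive at $p=1/2$. Since $r\le\log n/\log2$, for large $r$ the volume matches the bound of Theorem \ref{thm:main} up to a factor depending only on $q$.

\end{document}
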